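\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\dil}{\operatorname{dil}^B_0}
\newcommand{\one}{{\mathsf 1}}
\newcommand{\ii}{{\mathsf i}}
\newcommand{\h}{{\mathsf h}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\TT}{{\mathsf T}_\nu(M|\gamma)}

\begin{document}
\title[The Pythagorean law of Bures geometry]{The Pythagorean Law of Bures
Geometry by Hilbert Space Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
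A short proof is given of Alberti's Pythagorean law, which expresses the
Bures speed of a differentiably implemented curve of states on a unital
${\mathsf C}^*$-algebra through a Fisher-type norm of the tangent form and a
correction term. No faithfulness, cyclicity or separability is assumed. The
argument starts from the definition of the distance, and the only theorem on
operator algebras it needs beyond elementary functional calculus is the
double commutant theorem. Formulae for the fidelity, modular theory and
unbounded operators are not used. The upper limit occurring in the law is
shown to be a limit in all cases.
\end{abstract}
\maketitle
\tableofcontents

\section{Basic settings}\label{bas}
\subsection{The problem}
Let $M$ be a unital ${\mathsf C}^*$-algebra. A vector $\chi$ in the space
$\HH_\pi$ of a unital $^*$-representation $\pi$ is said to \emph{implement}
the positive linear form $\langle\pi(\cdot)\chi,\chi\rangle$. The distance
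introduced by Bures \cite{Bu}, in the generality of Uhlmann's transition
probability \cite{Uh}, measures how close the implementing vectors of two
states $\varrho,\nu$ can be.

\begin{definition}\label{budi}
$d_B(\varrho,\nu)=\inf\|\alpha-\beta\|$, where $\alpha$ and $\beta$ implement
$\varrho$ and $\nu$ in a common unital $^*$-representation of $M$, and the
infimum is over all such representations and vectors.
\end{definition}

Given a curve of states $\gamma:t\mapsto\nu_t$ with $\nu_0=\nu$, the problem
is to find the behaviour of $d_B(\nu_t,\nu)/|t|$ as $t\to0$.

For invertible density matrices the answer is classical \cite{Hu,BC}: the
squared speed is a quarter of the quantum Fisher information. That quantity
can also be found by minimizing over purifications \cite{FI,EMD}. A
correction appears where the rank changes, see \cite{Sa,ZJ}. The answer for
an arbitrary $M$ and an arbitrary differentiably implemented curve is the
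main theorem of Alberti's paper \cite{Al}, called there the Pythagorean law.
Its proof uses the theory of the fidelity, Friedrichs extensions affiliated
with a von Neumann algebra, approximation of $\gamma$ by explicitly
computable arcs, and density arguments for the Fisher-type norm.

Recently Fr\"ob and Much \cite[Theorem 2.3]{FM} gave a brief derivation for
curves of cyclic and separating vectors of a von Neumann algebra, a case in
which the correction term is absent. They quote a decomposition of the
Hilbert space from Tomita--Takesaki theory and a variational formula for the
fidelity from \cite{AU}. Our aim is a brief proof of the general theorem
which needs neither these results nor any result of \cite{Al}.

\subsection{Conventions}\label{conv}
Representations are unital $^*$-representations. Scalar products are linear
in the first argument, square brackets denote norm closure, and the subscript
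$\h$ marks the hermitian part of an algebra. A complex Hilbert space is also
regarded as a real one, with the scalar product $\re\langle\cdot,\cdot\rangle$.
Orthogonality in this sense is called \emph{real orthogonality}.

A \emph{differentiable implementation} of $\gamma$ consists of a
representation $\pi$ and vectors $\varphi_t\in\HH_\pi$ implementing $\nu_t$,
for $t$ near $0$, such that in norm
\begin{equation}\label{impl}
\varphi_t=\varphi+t\psi+{\mathbf o}(t),\qquad \varphi=\varphi_0 .
\end{equation}
Here $\psi$ is the \emph{tangent vector}, and $\TT$ denotes the class of
tangent vectors of all differentiable implementations of $\gamma$, in all
representations. By \eqref{impl} the \emph{tangent form}
$f=\frac{d}{dt}\nu_t|_{t=0}$ exists, and
\begin{equation}\label{tform}
f(a)=2\re\langle\psi,\pi(a)\varphi\rangle,\qquad a\in M_\h .
\end{equation}
The \emph{local dilation} of $\gamma$ at $0$ is
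\[
\dil\gamma=\limsup_{u\le0\le s,\ \ s-u\downarrow0}\
\frac{d_B(\nu_s,\nu_u)}{s-u}.
\]

A \emph{decomposition of the unity} is a finite family $\{x\}=\{x_j\}$ of
positive elements of $M$ with sum $\one$. For a hermitian linear form $g$ on
$M$, following \cite{Al}, put
\begin{equation}\label{norm}
\|g\|_\nu=\frac12\sup_{\{x\}}\sqrt{S_g\{x\}},\qquad
S_g\{x\}=\sum_{j:\ \nu(x_j)\ne0}\frac{g(x_j)^2}{\nu(x_j)} .
\end{equation}

Given $\pi$ and a vector $\varphi$ implementing $\nu$, write
$N=\pi(M)''$, so that $N'=\pi(M)'$. By the double commutant theorem
\cite[Theorem 5.3.1]{KR}, $\pi(M)$ is dense in $N$ in the weak operator
topology. Let $p\in N$ and $p'\in N'$ be the projections onto $[N'\varphi]$
and $[N\varphi]=[\pi(M)\varphi]$, and let $p^\perp=\one-p$,
$p'^\perp=\one-p'$. We shall use three closed real subspaces of $\HH_\pi$:
\begin{equation}\label{ABC}
\cA=[\pi(M_\h)\varphi],\qquad \cB=[\,\ii N'_\h\varphi\,],\qquad
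\cC=p^\perp p'^\perp\HH_\pi .
\end{equation}
Since $p$ and $p'$ commute, $\cC$ consists of the vectors orthogonal to both
$N\varphi$ and $N'\varphi$. The real orthogonal projection of a vector $\psi$
onto $\cA$, that is, its best approximation in $\cA$, is denoted by
$\hat\psi_0$.

\subsection{An outline of the main results}
We shall prove that every differentiable implementation of $\gamma$ satisfies
\begin{equation}\label{main}
\lim_{t\to0}\frac{d_B(\nu_t,\nu)^2}{t^2}
=\inf_{\phi\in\TT}\|\phi\|^2
=\|f\|_\nu^2+\|p^\perp p'^\perp\psi\|^2,
\qquad \|f\|_\nu=\|\hat\psi_0\| .
\end{equation}
With an upper limit on the left, this is the content of Theorem 3.19,
Lemma 6.1 and Theorem 6.2 of \cite{Al}. There the existence of the limit is
obtained when the last term vanishes \cite[Theorem 6.4]{Al}.

The proof has three steps. In Section \ref{vec} we show that
$\HH_\pi=\cA\oplus\cB\oplus\cC$. In Section \ref{curve} we show that the
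component of $\psi$ in $\cB$ can be removed by changing the implementation,
whereas the component in $\cA\oplus\cC$ is detected by the Cauchy--Schwarz
inequality in every competing representation. In Section \ref{forms} the
norm \eqref{norm} is evaluated from the mean and variance of the binomial
distribution. The conclusions are drawn in Section \ref{concl}.

Splitting the tangent vector and bounding the distance from above by
unitaries of the commutant are common to \cite{Al} and \cite{FM}, and a lower
bound by hermitian test elements occurs in \cite{FM}. The main simplification
is Lemma \ref{lower}, which handles the Fisher term, the correction term and
the infimum over representations in one estimate. The others are the proofs
of Lemmas \ref{cayley} and \ref{binom}.

\section{Implementing vectors}\label{vec}
\subsection{Some basic facts}
We begin with the standard uniqueness property of the GNS construction.

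\begin{lemma}\label{gns}
If $\chi\in\HH_\pi$ and $\alpha\in\HH_\sigma$ implement the same positive
form in the representations $\pi$ and $\sigma$, there is a contraction
$U:\HH_\pi\to\HH_\sigma$ with
\[
U\chi=\alpha,\qquad U^*\alpha=\chi,\qquad U\pi(x)=\sigma(x)U\quad(x\in M).
\]
\end{lemma}
\begin{proof}
The map $\pi(x)\chi\mapsto\sigma(x)\alpha$ is isometric. Extend it by
continuity to $[\pi(M)\chi]$, and by zero on the orthogonal complement, which
is $\pi$-invariant. The resulting partial isometry has the stated properties.
\end{proof}

\begin{lemma}\label{cayley}
Let $R$ be a von Neumann algebra on $\HH$, and let $\varphi,\eta\in\HH$
satisfy
\begin{subequations}\label{sym}
\begin{align}
\langle x\eta,\varphi\rangle&=-\langle x\varphi,\eta\rangle\qquad(x\in R),
\label{syma}\\
\langle y\eta,\varphi\rangle&=\phantom{-}\langle y\varphi,\eta\rangle
\qquad(y\in R').\label{symb}
\end{align}
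\end{subequations}
Then $\eta$ is orthogonal to $R\varphi$ and to $R'\varphi$.
\end{lemma}
\begin{proof}
By \eqref{syma}, both $\varphi-\eta$ and $\varphi+\eta$ implement the form
$x\mapsto\langle x\varphi,\varphi\rangle+\langle x\eta,\eta\rangle$ on $R$.
Lemma \ref{gns} gives a contraction $v\in R'$ with
$v(\varphi-\eta)=\varphi+\eta$. Hence
\[
\|\varphi\|^2+\|\eta\|^2=\|\varphi+\eta\|^2
=\langle v(\varphi-\eta),\varphi+\eta\rangle
=\langle v\varphi,\varphi\rangle-\langle v\eta,\eta\rangle ,
\]
the mixed terms cancelling by \eqref{symb}. As $\|v\|\le1$, the equality case
of the Cauchy--Schwarz inequality forces $v\varphi=\varphi$ and
$v^*\eta=-\eta$. For $x\in R$ it follows that
\[
\langle x\varphi,\eta\rangle=\langle vx\varphi,\eta\rangle
=\langle x\varphi,v^*\eta\rangle=-\langle x\varphi,\eta\rangle ,
\]
so $\eta\perp R\varphi$. Replacing $\eta$ by $\ii\eta$ reverses both signs in
\eqref{sym}. Thus the hypotheses also hold for $R'$ and $\ii\eta$ in place of
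$R$ and $\eta$, and therefore $\eta\perp R'\varphi$.
\end{proof}

\subsection{Decomposing the representation space}

\begin{theorem}\label{decomp}
The subspaces \eqref{ABC} form a real orthogonal decomposition
$\HH_\pi=\cA\oplus\cB\oplus\cC$.
\end{theorem}
\begin{proof}
For $a\in M_\h$ and $b\in N'_\h$ the operator $b\pi(a)$ is hermitian, so
$\langle\pi(a)\varphi,b\varphi\rangle$ is real. Hence $\cA$ and $\cB$ are
real orthogonal. Clearly $\cC$ is orthogonal to both.

Let $\eta$ be real orthogonal to $\cA$ and $\cB$. Then
$\langle x\varphi,\eta\rangle$ is purely imaginary for $x\in\pi(M_\h)$, and
$\langle y\varphi,\eta\rangle$ is real for $y\in N'_\h$. In other words,
\eqref{syma} and \eqref{symb} hold for these $x$ and $y$. By linearity and
weak continuity they hold for all $x\in N$ and $y\in N'$. Lemma \ref{cayley}
gives $\eta\in\cC$.
\end{proof}

\begin{remark}
The statement of Theorem \ref{decomp} is not new. For cyclic $\varphi$ it is
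found in Rieffel and van Daele \cite{RvD}, with another bounded-operator
proof, and the general case is implicit in \cite[Lemmas 3.8 and 3.11]{Al}.
The operator $v$ in Lemma \ref{cayley} is von Neumann's Cayley transform of
the formally skew-symmetric map $x\varphi\mapsto x\eta$. The proof never has
to construct that map.
\end{remark}

\section{The Bures distance along a curve}\label{curve}
Fix a differentiable implementation \eqref{impl} of $\gamma$, and abbreviate
$d_t=d_B(\nu_t,\nu)$. Let
\begin{equation}\label{xi}
\xi=\hat\psi_0+p^\perp p'^\perp\psi
\end{equation}
be the component of $\psi$ in $\cA\oplus\cC$. By Theorem \ref{decomp},
$\|\xi\|$ is the distance from $\psi$ to $\cB$.

\subsection{Estimates from above and from below}

\begin{lemma}\label{upper}
$\displaystyle\ \limsup_{t\to0}\frac{d_t}{|t|}\le\dil\gamma
\le\inf_{\phi\in\TT}\|\phi\|\le\|\xi\|$.
\end{lemma}
\begin{proof}
For the first inequality take $u=0$ or $s=0$ in the definition of
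$\dil\gamma$. If $(\chi_t)$ is any differentiable implementation, with
tangent vector $\phi$, then for $u\le0\le s$
\[
d_B(\nu_s,\nu_u)\le\|\chi_s-\chi_u\|=(s-u)\|\phi\|+{\mathbf o}(s-u),
\]
which gives the second. For $b\in N'_\h$ the vectors $e^{-\ii tb}\varphi_t$
implement $\nu_t$ and have tangent vector $\psi-\ii b\varphi$. The infimum of
$\|\psi-\ii b\varphi\|$ over $b$ is $\|\xi\|$, which gives the third.
\end{proof}

\begin{lemma}\label{lower}
For $a\in M_\h$, $\zeta\in\cC$ and every $t$ for which $\varphi_t$ is
defined,
\begin{equation}\label{key}
\Bigl|\tfrac12(\nu_t-\nu)(a)+\re\langle\varphi_t-\varphi,\zeta\rangle\Bigr|
\le d_t\,\|\pi(a)\varphi_t+\zeta\|+\tfrac12\|a\|\,d_t^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ implement $\nu_t$ and $\nu$ in an arbitrary
representation $\sigma$, and put $\delta=\alpha-\beta$. Lemma \ref{gns} gives
intertwining contractions $U,V:\HH_\pi\to\HH_\sigma$ with
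$U\varphi_t=\alpha$, $U^*\alpha=\varphi_t$ and $V\varphi=\beta$. Since
$U^*V\in N'$ and $\zeta\perp N'\varphi$,
\[
\langle\delta,U\zeta\rangle=\langle\varphi_t-U^*V\varphi,\zeta\rangle
=\langle\varphi_t-\varphi,\zeta\rangle .
\]
Expanding $\nu(a)=\langle\sigma(a)(\alpha-\delta),\alpha-\delta\rangle$ and
using $\sigma(a)\alpha=U\pi(a)\varphi_t$, we get
\[
\re\langle\delta,U\pi(a)\varphi_t\rangle
=\tfrac12(\nu_t-\nu)(a)+\tfrac12\langle\sigma(a)\delta,\delta\rangle .
\]
So the left side of \eqref{key} is the modulus of
\[
\re\bigl\langle\delta,U(\pi(a)\varphi_t+\zeta)\bigr\rangle
-\tfrac12\langle\sigma(a)\delta,\delta\rangle ,
\]
which is at most
$\|\delta\|\,\|\pi(a)\varphi_t+\zeta\|+\frac12\|a\|\,\|\delta\|^2$. Take the
infimum over $\sigma$, $\alpha$ and $\beta$.
\end{proof}

\subsection{Calculating the local dilation}

\begin{theorem}\label{speed}
The limit of $d_t/|t|$ as $t\to0$ exists, and
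\[
\lim_{t\to0}\frac{d_t}{|t|}=\dil\gamma=\inf_{\phi\in\TT}\|\phi\|
=\sqrt{\|\hat\psi_0\|^2+\|p^\perp p'^\perp\psi\|^2}.
\]
\end{theorem}
\begin{proof}
The square root is $\|\xi\|$. By Lemma \ref{upper} it suffices to show that
the finite number $\ell=\liminf_{t\to0}d_t/|t|$ is at least $\|\xi\|$.
Divide \eqref{key} by $|t|$ and let $t\to0$ along a sequence on which
$d_t/|t|\to\ell$. Then $d_t^2/|t|\to0$, and by \eqref{impl} and
\eqref{tform} we obtain
\[
|\re\langle\psi,\eta\rangle|\le\ell\,\|\eta\|
\qquad\text{for }\eta=\pi(a)\varphi+\zeta,\quad a\in M_\h,\ \zeta\in\cC .
\]
These vectors are dense in $\cA\oplus\cC$, so we may take $\eta=\xi$. This
gives $\|\xi\|^2\le\ell\,\|\xi\|$, and hence $\|\xi\|\le\ell$.
\end{proof}

\section{Tangent forms}\label{forms}
It remains to express $\|\hat\psi_0\|$ through $f$. The next formula is a
${\mathsf C}^*$-algebraic version of the Cram\'er--Rao description of the
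Fisher information, compare \cite{Ho,BC} and \cite[Corollary 2.4]{FM}. Its
proof combines Kadison's inequality with Bernstein's polynomials, and takes
place entirely within $M$.

\begin{lemma}\label{binom}
For every hermitian linear form $g$ on $M$, with the value $\infty$ allowed,
\begin{equation}\label{dual}
2\|g\|_\nu=\sup\bigl\{|g(a)|:\ a\in M_\h,\ \nu(a^2)\le1\bigr\}.
\end{equation}
The supremum in \eqref{norm} is unchanged if only decompositions into
mutually commuting elements are admitted.
\end{lemma}
\begin{proof}
Let $\kappa$ be the right side of \eqref{dual}. Given a decomposition
$\{x\}$, put $\lambda_j=g(x_j)/\nu(x_j)$ if $\nu(x_j)\ne0$, and $\lambda_j=0$
otherwise. Put $a=\sum_j\lambda_jx_j$ and $S=S_g\{x\}$. From
\[
\sum_j\lambda_j^2x_j-a^2=\sum_j(\lambda_j\one-a)\,x_j\,(\lambda_j\one-a)\ge0
\]
we get $\nu(a^2)\le S$, while $g(a)=S$. If $S>0$, testing with $a/\sqrt S$
shows $\sqrt S\le\kappa$. Thus $2\|g\|_\nu\le\kappa$.

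Conversely, let $a\in M_\h$ with $\nu(a^2)\le1$. Choose $r>\|a\|$, put
$y=\frac12(\one+a/r)$, and for $n\ge1$ and $0\le j\le n$ define
\[
x_j=\binom nj\,y^j(\one-y)^{n-j},\qquad
\lambda_j=r\Bigl(\frac{2j}{n}-1\Bigr).
\]
The spectrum of $y$ lies in $(0,1)$. Hence the $x_j$ are commuting, positive
and invertible, and in particular $\nu(x_j)>0$. The total mass, mean and
variance of the binomial distribution give the polynomial identities
\[
\sum_jx_j=\one,\qquad\sum_j\lambda_jx_j=a,\qquad
\sum_j\lambda_j^2x_j=a^2+\frac{r^2\one-a^2}{n}.
\]
By the Cauchy--Schwarz inequality,
\[
g(a)^2=\Bigl(\sum_j\lambda_jg(x_j)\Bigr)^2
\le S_g\{x\}\sum_j\lambda_j^2\nu(x_j)
\le S_g\{x\}\Bigl(1+\frac{r^2}{n}\Bigr).
\]
Letting $n\to\infty$, we see that the supremum of $\sqrt{S_g\{x\}}$ over
commuting decompositions is already at least $\kappa$.
\end{proof}

\begin{corollary}\label{fisher}
The tangent form \eqref{tform} satisfies $\|f\|_\nu=\|\hat\psi_0\|$.
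\end{corollary}
\begin{proof}
Since $\nu(a^2)=\|\pi(a)\varphi\|^2$ for $a\in M_\h$, formulae \eqref{tform}
and \eqref{dual} identify $\|f\|_\nu$ with the norm of the real linear
functional $\re\langle\psi,\cdot\rangle$ on the dense subspace
$\pi(M_\h)\varphi$ of $\cA$. This norm is $\|\hat\psi_0\|$.
\end{proof}

\section{Conclusions and an example}\label{concl}
\subsection{The Pythagorean law}

\begin{theorem}\label{pyth}
Let $M$ be a unital ${\mathsf C}^*$-algebra, and let $\gamma:t\mapsto\nu_t$
be a curve of states with $\nu_0=\nu$ which admits a differentiable
implementation. Let $f$ be its tangent form. For every such implementation
$\varphi_t=\varphi+t\psi+{\mathbf o}(t)$, in any representation,
\[
\lim_{t\to0}\frac{d_B(\nu_t,\nu)}{|t|}=\dil\gamma
=\inf_{\phi\in\TT}\|\phi\|
=\sqrt{\|f\|_\nu^2+\|p^\perp p'^\perp\psi\|^2}.
\]
Moreover $\|f\|_\nu=\|\hat\psi_0\|$, and this norm can be computed from
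commuting decompositions of the unity. In particular, neither
$\|\hat\psi_0\|$ nor $\|p^\perp p'^\perp\psi\|$ depends on the
implementation.
\end{theorem}
\begin{proof}
Combine Theorem \ref{speed}, Corollary \ref{fisher} and Lemma \ref{binom}.
The last assertion follows because $\dil\gamma$ and $\|f\|_\nu$ depend only
on $\gamma$.
\end{proof}

\begin{remark}
In \cite{Al} the curve $\gamma$ is taken to be injective, which is not needed
here. The theorem also remains true if the given implementation and those
defining $\TT$ are all required to be of class $C^1$. Indeed, the infimum is
approached along the implementations $e^{-\ii tb}\varphi_t$, and these are
$C^1$ when $\varphi_t$ is.
\end{remark}

\subsection{The Finslerian law}
The criterion of \cite[Theorem 6.4]{Al} for the absence of the correction
term is now immediate.

\begin{corollary}
In the setting of Theorem \ref{pyth} the following are equivalent:
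\begin{enumerate}
\item\label{f1} $\lim_{t\to0}d_B(\nu_t,\nu)/|t|=\|f\|_\nu$;
\item\label{f2} $p^\perp p'^\perp\psi=0$;
\item\label{f3} $\psi\in[\pi(M)\varphi]+[\pi(M)'\varphi]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{pyth} gives the equivalence of \eqref{f1} and \eqref{f2}. By
Theorem \ref{decomp}, \eqref{f2} means $\psi\in\cA\oplus\cB$, which implies
\eqref{f3}. Conversely, $p^\perp p'^\perp$ vanishes on both summands in
\eqref{f3}.
\end{proof}

\begin{example}
Both terms of the law can be nonzero. Let $M={\mathbb C}^3$ act diagonally on
${\mathbb C}^3$, and let
\[
\varphi_t=\frac{(1-t,\ 1+t,\ \sqrt2\,t)}{\sqrt{2+4t^2}},\qquad|t|<\tfrac12 .
\]
Then $\cA={\mathbb R}^2\oplus0$, $\cB=\ii{\mathbb R}^2\oplus0$ and
$\cC=0\oplus{\mathbb C}$. The tangent vector has the components
$\hat\psi_0=(-1,1,0)/\sqrt2$ and $p^\perp p'^\perp\psi=(0,0,1)$. Thus
$\|f\|_\nu=1$, while the Bures speed is $\sqrt2$. This agrees with the
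Hellinger formula for probability vectors, which gives
$d_B(\nu_t,\nu)^2=2-2/\sqrt{1+2t^2}$.
\end{example}

\end{document}
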